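\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,fullpage}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\defi}[1]{\textsf{#1}}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\textcyr}[1]{{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont #1}}
\newcommand{\Sha}{{\mbox{\textcyr{Sh}}}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\Fbar}{{\overline{F}}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calJ}{{\mathcal J}}
\newcommand{\calO}{{\mathcal O}}
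\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\inv}{inv}

\title{Galois descent of coverings and the Brauer--Manin obstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a curve over a number field $k$. We determine the Brauer--Manin obstruction to defining over $k$ the Galois coverings of $C$, ramified or not, whose field of moduli is $k$. Taken over all coverings, it is the obstruction to rational points on $C$ given by an explicit subgroup of $\Br(C)$. This subgroup accounts for the Cassels--Tate pairing and for Chabauty's method, but not for the Mordell--Weil sieve. We deduce that the index of a locally soluble curve with finite Tate--Shafarevich group can be read off from the fields of definition of a single nilpotent covering. We also show that a positive proportion of hyperelliptic curves over $\Q$ have a covering of $2$-power degree which descends to every completion but not to $\Q$, and we give a curve without rational points none of whose coverings is obstructed.
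\end{abstract}

\maketitle

\section{Introduction}

Suppose $C$ is a curve over a number field $k$ and $Y\to C_\kbar$ is a Galois covering, possibly ramified, which is isomorphic to each of its conjugates over $k$. We call such a covering stable. A $k$-point on $C$ gives rise to a $k$-form of every stable covering, and a descent on $C$ proceeds by listing the forms of one covering and testing them for local solubility. Creutz \cite{Creutz} showed that the explicit descents of \cite{BGW,BPS} are governed by an abelian covering coming from an isogeny of semiabelian varieties onto a generalized Jacobian, and he gave criteria for this covering to have a $k$-form (see \cite{BC} for a recent version of these descents). In the case of $2$-descent on a locally soluble curve whose Jacobian $J$ has generic Galois action on its $2$-torsion, a $k$-form always exists \cite{CreutzPAMS}. So the existence of a form of that covering says nothing about rational points.

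The opposite is expected when all stable coverings are taken together. The birational section conjecture predicts that they have a \emph{compatible} system of $k$-forms only if $C(k)\ne\emptyset$. This is known over local fields \cite{Koenigsmann,Pop} and for certain curves over number fields \cite{Stoll,HarariStix}. There are analogous results relating abelian coverings to divisors of degree $1$ \cite{HarariSzamuely,EW}. The global results concern infinite towers. A covering may have infinitely many $k$-forms, so one cannot pass from the tower to a single covering by compactness.

In this paper we determine what the stable coverings detect when they are taken one at a time. The forms of a covering are parameterized by the rational points on a homogeneous space of $\SL_m$, so there is a Brauer--Manin obstruction to their existence. Let $\Br_\omega(C)\subset \Br(C)$ consist of the classes whose $p$-primary part, for each $p$, becomes constant over the fixed field of every element of every decomposition group at a prime not dividing $p$. Our main result, Theorem~\ref{thm:classes}, says that these are exactly the classes pulled back from the unramified Brauer groups of the homogeneous spaces. From it we deduce Theorem~\ref{thm:points}: \emph{if $\Br_\omega(C)$ obstructs the existence of rational points on $C$, then some solvable stable covering has no $k$-form, and otherwise no stable covering is obstructed.}

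Theorem~\ref{thm:classes} is an arithmetic counterpart of a theorem of Bogomolov and Tschinkel \cite{BT} over $\overline{\mathbb F}_p$. The idea of combining compactness with the valuation theory of commuting pairs is theirs. Over a number field the Galois action and the primes of $k$ contribute further pairs, and these cut out the subgroup $\Br_\omega(C)$. The local-global principle for fields of definition of coverings was studied by D\`ebes and Douai \cite{DD}. Brauer--Manin obstructions attached to one given ramified covering or homogeneous space are studied by Demeio \cite{Demeio} and Nguyen \cite{Nguyen}. To produce forms of unobstructed coverings we use theorems of Harpaz and Wittenberg \cite{HW}.

\subsection{Application to the index of a curve}
Define the index of a stable covering to be the greatest common divisor of the degrees of the extensions of $k$ over which it has a form. Suppose $C$ is everywhere locally soluble, and let $J^1$ be the torsor parameterizing divisor classes of degree $1$. Theorem~\ref{thm:index} shows that the largest index of a stable covering is the order of $[J^1]$ in $\Sha(J)$ modulo divisible elements, and that it is attained by a nilpotent covering. When $\Sha(J)$ is finite this order is the index of $C$. Thus for these curves one finite covering does the work of the infinite abelian tower in \cite{EW}.

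\subsection{Applications to explicit descent and Chabauty's method}
Theorem~\ref{thm:selmer} expresses the obstruction in terms of Selmer sets. If a $p^r$-descent on $J^1$, combined with the local conditions for $C$ at the primes above $p$, proves that $C(k)$ is empty, then some stable covering of $p$-power degree has no $k$-form. When the Tamagawa numbers of $J$ are $1$ there are no other obstructions. In contrast to \cite{CreutzPAMS}, it follows that Galois descent violates the local-global principle for a positive proportion of hyperelliptic curves (Theorem~\ref{thm:hyper}).

\subsection{Application to the section conjecture}
Theorem~\ref{thm:example} gives a curve over $\Q$ which has no rational points although none of its coverings is obstructed. All of its supersolvable coverings descend to $\Q$. Colliot-Th\'el\`ene's conjecture on rationally connected varieties implies that all of its stable coverings do, and so it rules out a version of the section conjecture in which the forms are not required to be compatible.

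\subsection{What is not proved}
For an unobstructed covering that is not supersolvable we obtain forms over extensions of coprime degrees, but a form over $k$ itself only under Colliot-Thélène's conjecture. The obstructed coverings we construct are allowed to ramify, and we have no bound on their degrees. We do not address the question raised in \cite{Creutz} of the average size of Selmer sets of nonhyperelliptic curves.

\subsection{Notation}
We fix a number field $k$ and a \defi{nice} (smooth, projective and geometrically integral) curve $C$ over $k$. Let $F=k(C)$, and fix algebraic closures $\kbar\subset\Fbar$. The absolute Galois group of a field $K$ is $\Gal_K$, its maximal pro-$p$ extension is $K(p)$, and $\chi$ is the cyclotomic character. We write $\langle\sigma\rangle$ for the closed subgroup generated by $\sigma$. A Brauer class on a variety is \defi{constant} if it comes from the base field.

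Primes of $k$ may be archimedean, and these divide no prime number. For each prime $v$ we identify $\Gal_{k_v}$ with a decomposition group $D_v\subset\Gal_k$, and write $k_v^h$ for its fixed field. If $v$ is finite, then $D_v$ is torsion free. We use the following standard facts.
\begin{enumerate}
\item[(F1)] Let $Y$ be a nice curve over a local field $L$ of characteristic $0$. A class in $\Br(Y)$ which vanishes at all closed points of a dense open set is zero, and the kernel of $\Br(L)\to\Br(Y)$ has order equal to the index of $Y$ \cite{Lichtenbaum,Witt}.
\item[(F2)] Let $L/k_v^h$ be finite, with completion $\hat L$. Then $\Br(L)=\Br(\hat L)$. For $Y$ over $L$ the map $\Br(Y)\to\Br(Y_{\hat L})$ is injective, since a smooth $L$-variety with an $\hat L$-point has an $L$-point.
\item[(F3)] Let $\Omega/K$ be a Galois extension in characteristic $0$ with $\mu_p\subset\Omega=\Omega(p)$, and let $n$ be a power of $p$. Then $\HH^1(\Gal(\Omega/K),\mu_n)=K^\times/K^{\times n}$ and $\HH^2(\Gal(\Omega/K),\mu_n)=\Br(K)[n]$. Indeed $\HH^i(\Omega,\mu_n)=0$ for $i=1,2$ by Kummer theory and the Merkurjev--Suslin theorem.
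\end{enumerate}

\section{Stable coverings}

\subsection{Forms of a covering}

\begin{Definition}
A \defi{stable covering} of $C$ is a finite extension $M$ of $\kbar F$ in $\Fbar$ which is Galois over $F$. Setting $N_M=\Gal(M/\kbar F)$ and $E_M=\Gal(M/F)$, we have an exact sequence
\begin{equation}\label{eq:ext}
1\to N_M\to E_M\to\Gal_k\to 1\,.
\end{equation}
The \defi{degree} of $M$ is $|N_M|$. We call $M$ \defi{solvable} or \defi{nilpotent} if $N_M$ is, and \defi{supersolvable} if $N_M$ has a filtration with cyclic quotients by subgroups that are normal in $E_M$.
\end{Definition}

Each of these three classes is closed under composita. For any stable covering $M$, the field $M(p)$ is a union of stable coverings.

For a field $K\supset k$, a \defi{lift} over $K$ is a continuous homomorphism $s:\Gal_K\to E_M$ lifting $\Gal_K\to\Gal_k$. By Galois theory, $N_M$-conjugacy classes of lifts correspond to isomorphism classes of $K$-forms $Y_s\to C_K$ of the covering. A point $P\in C(K)$ outside the branch locus determines a lift $s_P$, and $Y_s$ has a $K$-point above $P$ if and only if $s$ is conjugate to $s_P$. The \defi{index} $I(M)$ is the greatest common divisor of the degrees of the finite extensions of $k$ over which there is a lift.

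\subsection{The homogeneous space associated to a covering}

\begin{Lemma}\label{lem:V}
There is a homogeneous space $V_M$ of some $\SL_m$ over $k$, with geometric stabilizer $N_M$, having the following properties.
\begin{enumerate}
\item For every $K\supset k$ there is a natural bijection $Q\mapsto s_Q$ from the $\SL_m(K)$-orbits on $V_M(K)$ to the conjugacy classes of lifts over $K$.
\item There is a surjection $\HH^2(E_M,\mu_n)\to\Br(V_M)[n]$, $\tilde a\mapsto a$, such that $a(Q)=s_Q^*\tilde a$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The extension \eqref{eq:ext} defines a finite gerbe over $k$ whose $K$-points are the lifts. Let $V_M$ be the $\SL_m$-torsor of frames of a faithful vector bundle with trivial determinant on this gerbe (see \cite{DLA,PalSchlank}). Then (1) holds because $\SL_m$-torsors over a field are trivial. Over $\kbar$ the group $\SL_m$ is simply connected and $\HH^2(\SL_m,\mu_n)=0$. So $\pi_1(V_M)=E_M$, and the Hochschild--Serre spectral sequence gives $\HH^2(E_M,\mu_n)=\HH^2(V_M,\mu_n)$. Now (2) follows from the Kummer sequence.
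\end{proof}

Let $X_M$ be a smooth compactification of $V_M$. It is rationally connected, so $\Br(X_M)$ is finite modulo constants. We say that $M$ is \defi{obstructed} if $X_M(\A_k)^{\Br}=\emptyset$. An obstructed covering has no $k$-form. The converse is a case of Colliot-Th\'el\`ene's conjecture, and the following is known.

\begin{Theorem}[{Harpaz--Wittenberg \cite[Th\'eor\`emes A and B]{HW}}]\label{thm:HW}
\hfill
\begin{enumerate}
\item If $X_M$ has a family of local $0$-cycles of degree $d$ orthogonal to $\Br(X_M)$, then it has a $0$-cycle of degree $d$. Hence $I(M)$ divides $d$.
\item If $M$ is supersolvable, then $V_M(k)$ is dense in $X_M(\A_k)^{\Br}$.
\end{enumerate}
\end{Theorem}

The quotient map $\Gal_F\to E_M$ is a lift over $F$. A corresponding point of $V_M(F)$ extends to a morphism
\[
\xi_M:C\to X_M\,.
\]
Set $U_M=\xi_M^{-1}(V_M)$. The covering is unramified over $U_M$, and $s_{\xi_M(P)}=s_P$ for points $P$ of $U_M$. The class $\xi_M^*a\in\Br(F)$ is the inflation of $\tilde a$.

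We call $\tilde a$ \defi{unramified} if $a\in\Br(X_M)$. In this case, by spreading out, $a$ vanishes on $X_M(L)$ for all finite extensions $L/k_v$ and all but finitely many $v$.

\subsection{Tame pairs}

Let $n$ be a power of a prime $p$ and represent $\tilde a\in \HH^2(E_M,\mu_n)$ by an extension
\[
1\to\mu_n\to\tilde E\to E_M\to 1\,.
\]
Suppose that $\sigma,\tau\in E_M$, that $\tau$ acts trivially on $\mu_n$, and that
\begin{equation}\label{eq:rel}
\sigma\tau\sigma^{-1}=\tau^{\chi(\sigma)}\,.
\end{equation}
Choose preimages $\tilde\sigma,\tilde\tau\in\tilde E$ and set
\[
c(\sigma,\tau)=\tilde\sigma\tilde\tau\tilde\sigma^{-1}\tilde\tau^{-\chi(\sigma)}\in\mu_n\,.
\]
Since $\sigma$ acts on $\mu_n$ through $\chi(\sigma)$, this does not depend on the preimages. It is continuous in $(\sigma,\tau)$, and it equals $1$ if the extension splits over the subgroup generated by $\sigma$ and $\tau$.

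\begin{Definition}
A \defi{tame pair} is a pair $(\sigma,\tau)\in E_M\times N_M$ satisfying \eqref{eq:rel}.
\end{Definition}

The first part of the next lemma is a version of the formula of Lucchini Arteche \cite{LA}.

\begin{Lemma}\label{lem:pairs}
\hfill
\begin{enumerate}
\item The class $\tilde a$ is unramified if and only if $c(\sigma,\tau)=1$ for all tame pairs.
\item If $c\ne 1$ on some tame pair, then $c\ne1$ on a tame pair of pro-$p$ elements.
\item Suppose $\sigma$ and $\sigma\tau$ are involutions on which $\chi=-1$. Then $c(\sigma,\tau)=1$ if and only if the restrictions of $\tilde a$ to $\langle\sigma\rangle$ and $\langle\sigma\tau\rangle$ are both zero or both nonzero.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $\tilde N\subset\tilde E$ be the preimage of $N_M$. Choose an open normal subgroup $W\subset\tilde E$ which meets $\tilde N$ trivially and fixes the $|\tilde N|$-th roots of unity. Let $k'$ be the fixed field of its image in $\Gal_k$. Both \eqref{eq:rel} and the value of $c$ on a tame pair depend only on $\sigma$ modulo $W$. A lift is the same as a homomorphism to $E_M/W$ over $\Gal(k'/k)$, and similarly for $\tilde E$.

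Let $v$ be a finite prime which is unramified in $k'$ and does not divide $|\tilde N|$. Such a homomorphism on $D_v$ sends inertia into $N_M$, so it factors through the tame quotient. By the usual presentation of that quotient, lifts $s$ over $k_v$ correspond to tame pairs modulo $W$ with $\sigma$ lying over Frobenius. Moreover $s^*\tilde a=0$ if and only if $s$ lifts to $\tilde E$, that is, if and only if $c(\sigma,\tau)=1$. By Chebotarev's theorem every tame pair occurs, up to conjugacy, for infinitely many $v$. So $c$ is identically $1$ on tame pairs if and only if $a$ vanishes on $V_M(k_v)$ for almost all $v$. By \cite[Th\'eor\`eme 2.1.1]{Harari} the latter holds if and only if $a\in\Br(X_M)$.

(2) We have $c(\sigma,\tau^j)=c(\sigma,\tau)^j$, and $\sigma'\mapsto c(\sigma',\tau)^{1/\chi(\sigma')}$ is a homomorphism $\langle\sigma\rangle\to\mu_n$. So we may replace $\tau$ and then $\sigma$ by their pro-$p$ parts.

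(3) Let $u,u'$ be preimages of $\sigma,\sigma\tau$. The squares $u^2$ and $u'^2$ lie in $\{\pm1\}$ and do not depend on the choice of preimages. Each equals $1$ exactly when the corresponding restriction of $\tilde a$ is zero. Taking $\tilde\tau=u^{-1}u'$ gives $c(\sigma,\tau)=u^{-2}u'^2$.
\end{proof}

In particular, the inflation of an unramified class to a larger stable covering is unramified.

\section{The Brauer classes coming from coverings}

\subsection{The group $\Br_\omega(C)$}

\begin{Definition}
Let $\Br_\omega(C)$ be the group of $\alpha\in\Br(C)$ with the following property. For every prime number $p$, every prime $v\nmid p$ of $k$ and every $\rho\in D_v$, the $p$-primary part of $\alpha$ becomes constant over the fixed field $\kbar^\rho$.
\end{Definition}

If $v$ is finite, then $\langle\rho\rangle$ is procyclic and torsion free. So $\Br(\kbar^\rho)=0$, and `constant' means `zero'.

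\begin{Theorem}\label{thm:classes}
\hfill
\begin{enumerate}
\item For every stable covering $M$ we have $\xi_M^*\Br(X_M)\subset\Br_\omega(C)$.
\item Every $\alpha\in\Br_\omega(C)$ of order dividing $n=p^r$ is the inflation of an unramified class $\tilde a\in\HH^2(E_M,\mu_n)$, for some supersolvable stable covering $M$ of $p$-power degree.
\end{enumerate}
Hence $\Br_\omega(C)=\bigcup_M\xi_M^*\Br(X_M)$.
\end{Theorem}

The two parts are proved in the following subsections. We first record how close the local condition is to constancy. For finite $v$ let $\calO_v$ be the ring of integers of $k_v$, let $\calJ^0$ be the identity component of the N\'eron model of $J$, and let $c_v=[J(k_v):\calJ^0(\calO_v)]$.

\begin{Lemma}\label{lem:neron}
Suppose $\alpha\in\Br_\omega(C)$ has $p$-power order, $v\nmid p$ is finite and $C(k_v)\neq\emptyset$. Then $\alpha$ vanishes on every divisor whose class lies in $\calJ^0(\calO_v)$. If $p\nmid c_v$, then $\alpha$ is constant over $k_v$.
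\end{Lemma}

\begin{proof}
A Sylow pro-$p$ subgroup of the inertia group is procyclic. So $\alpha$ vanishes over its fixed field and hence, by restriction and corestriction, over a finite unramified extension $L/k_v$. It therefore vanishes on norms from $L$. Every element of $\calJ^0(\calO_v)$ is such a norm, by Lang's theorem and Hensel's lemma. If $p\nmid c_v$, then $\alpha$ vanishes on all divisors of degree $0$, and (F1) applies.
\end{proof}

\subsection{From coverings to classes}

\begin{proof}[Proof of Theorem~\ref{thm:classes}(1)]
Let $\tilde a\in\HH^2(E_M,\mu_n)$ be unramified with $n=p^r$, let $\alpha=\xi_M^*a$, and let $v\nmid p$.

Suppose $v$ is real. Two points of $U_M(k_v)$ give involutions $\sigma,\sigma\tau\in E_M$ over the same complex conjugation, and $(\sigma,\tau)$ is a tame pair. By Lemma~\ref{lem:pairs}, $\alpha$ takes the same value at the two points. So $\alpha$ is constant over $k_v$ by (F1).

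Now suppose that $v$ is finite and that $\alpha$ is nonzero over $\kbar^\rho$ for some $\rho\in D_v$. Let $W\subset D_v$ be an open subgroup containing $\rho$. Let $Z_W$ be the set of pairs $(\sigma,\tau)$ of pro-$p$ elements of $E_M$ such that both map into $W$, $\tau$ fixes $\mu_{p^\infty}$, \eqref{eq:rel} holds and $c(\sigma,\tau)\ne1$. This is a closed subset of $E_M^2$, and we claim it is nonempty. By (F1) and (F2) there are a finite extension $L/k_v$ with $\Gal_L\subset W$ and a point $P\in U_M(L)$ with $s_P^*\tilde a=\alpha(P)\ne0$. This class remains nonzero on a Sylow pro-$p$ subgroup of $\Gal_L$. As a pro-$p$ group, that subgroup has two generators, the second lying in inertia, and the single relation \eqref{eq:rel}. The images of the generators under $s_P$ therefore give an element of $Z_W$.

By compactness some $(\sigma,\tau)$ lies in every $Z_W$. The images of $\sigma$ and $\tau$ in $\Gal_k$ then lie in the pro-$p$ part of $\langle\rho\rangle$, which is trivial or isomorphic to $\Z_p$. Let $q\in\Z_p^\times$ be the $p$-component of $\chi(\sigma)$. If $q\ne1$, then the image of $\tau$ is killed by $q-1$, so $\tau\in N_M$. If $q=1$, then $\sigma$ and $\tau$ define a homomorphism $\Z_p^2\to E_M$, and $c$ is the commutator pairing of a central extension of $\Z_p^2$. We may change the basis of $\Z_p^2$ so that the second basis vector maps into $N_M$, and this raises $c$ to a unit power. In both cases we obtain a tame pair with $c\ne1$, contradicting Lemma~\ref{lem:pairs}(1).
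\end{proof}

\subsection{From classes to coverings}

We need the following results from field theory. A field is \defi{euclidean} if it is ordered and its positive elements are squares.

\begin{Theorem}\label{thm:fields}
Let $K$ be a field of characteristic $0$ containing $\mu_p$, and let $H=\Gal(K(p)/K)$.
\begin{enumerate}
\item {\upshape(Becker \cite{Becker})} A nontrivial finite subgroup of $H$ has order $2$ and euclidean fixed field. When $p=2$, such a subgroup exists if $K$ is formally real.
\item {\upshape(Engler--Koenigsmann \cite{EK} for odd $p$, Engler--Nogueira \cite{EN} for $p=2$)} If $H\simeq\Z_p\rtimes\Z_p$, then $K$ has a valuation $w$ which extends uniquely to $K(p)$, whose residue characteristic is not $p$ and whose value group is not $p$-divisible.
\end{enumerate}
\end{Theorem}

In the situation of (2), let $K^h$ be a henselization at $w$. The groups $H$ and $\Gal(K^h(p)/K^h)$ are both extensions of the maximal pro-$p$ Galois group of the residue field by the same tame inertia group (see \cite[\S22.1]{Efrat}), and restriction identifies them. So by (F3) the map
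\begin{equation}\label{eq:hens}
\Br(K)[p^r]\to\Br(K^h)[p^r]
\end{equation}
is injective.

\begin{proof}[Proof of Theorem~\ref{thm:classes}(2)]
Let $\Omega$ be the maximal pro-$p$ extension of $F(\mu_p)$. By (F3), $\alpha$ is the inflation of a class $\tilde a\in\HH^2(\Gal(F_0/F),\mu_n)$ for some finite Galois extension $F_0/F$ with $\mu_n\subset F_0\subset\Omega$. Consider the stable coverings $M=\kbar F_1$, where $F_1/F$ is finite Galois and $F_0\subset F_1\subset\Omega$. The group $\Gal(F_1/F)$ is an extension of a cyclic group of order dividing $p-1$ by a $p$-group, so it is supersolvable. Hence $M$ is supersolvable, and it has $p$-power degree.

Suppose that $\tilde a$ is unramified for none of these $M$. By Lemma~\ref{lem:pairs}, the tame pairs of pro-$p$ elements of $E_M$ with $c\ne1$ form a nonempty compact set for each $M$. Take an element of the inverse limit of these sets and restrict it to $\Omega$. We obtain pro-$p$ elements $\sigma,\tau\in\Gal(\Omega/F)$ such that $\tau$ fixes $\Omega\cap\kbar$ and
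\[
\sigma\tau\sigma^{-1}=\tau^q\,,\qquad c(\sigma,\tau)\ne1\,,
\]
where $q\in\Z_p^\times$ gives the action of $\sigma$ on $\mu_{p^\infty}$. They generate a pro-$p$ group $H$. Its fixed field $K$ contains $\mu_p$ and satisfies $K(p)=\Omega$. Since $c(\sigma,\tau)\ne1$, we have $\tau\ne1$ and $\tilde a|_H\ne0$. So $\alpha_K\ne0$ by (F3). As $\tau$ fixes $\mu_{p^\infty}$, Theorem~\ref{thm:fields}(1) shows that $\langle\tau\rangle\simeq\Z_p$.

Suppose first that $H/\langle\tau\rangle$ is finite. Then $q$ is a root of unity of $p$-power order. If $q=1$, then $H$ is abelian and fixes $\mu_{p^\infty}$, so it is torsion free and $H\simeq\Z_p$. This contradicts $\tilde a|_H\ne0$. Otherwise $p=2$ and $q=-1$. Some positive power of $\sigma$ lies in $\langle\tau\rangle$. It is both centralized and inverted by $\sigma$, so it is trivial. Thus $\sigma$ is an involution, and so is $\sigma\tau$. Their fixed fields are euclidean. They induce the same ordering on $k$, because $\tau$ fixes the square roots of elements of $k$. Over the real closure of $k$ at this ordering $\alpha$ is constant. So the images of $\alpha$ over the real closures of the two fixed fields are both zero or both nonzero, and the same holds for the restrictions of $\tilde a$ to $\langle\sigma\rangle$ and $\langle\sigma\tau\rangle$. The computation in Lemma~\ref{lem:pairs}(3) gives $c(\sigma,\tau)=1$, a contradiction.

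Therefore $H\simeq\Z_p\rtimes\Z_p$. Let $w$ be as in Theorem~\ref{thm:fields}(2), with residue field $\kappa$ and henselization $K^h\subset\Fbar$. By the injectivity of \eqref{eq:hens}, we will have a contradiction once we show that $\alpha$ vanishes over $K^h$.

Suppose $w$ is trivial on $k$. Since $C$ is proper, the image of $\alpha$ comes from the Brauer group of the valuation ring of $K^h$, which is $\Br(\kappa)$. The group $K^\times/K^{\times p}$ has dimension $2$ and the value group is not $p$-divisible, so $\kappa^\times/\kappa^{\times p}$ has dimension at most $1$. Thus $\Gal(\kappa(p)/\kappa)$ is procyclic. If it were finite and nontrivial, then $\kappa$ would be formally real. So would $K$, by the Baer--Krull theorem, and $H$ would contain an involution. It is therefore torsion free, and $\Br(\kappa)[n]=0$ by (F3).

Suppose finally that $w$ induces a finite prime $v$ of $k$. Then $v\nmid p$. The field $L=K^h\cap\kbar$ is henselian, so we may take $\Gal_L\subset D_v$. Let $\pi\in k$ be a uniformizer at $v$ and put $L'=L(\mu_{p^\infty},\pi^{1/p^\infty})$. The group $\Gal_{L'}$ has order prime to $p$, so a Sylow pro-$p$ subgroup of $\Gal_L$ embeds in $\Gal(L'/L)$. The map $\Gal_{K^h}\to\Gal(L'/L)$ is surjective. The elements adjoined to form $L'$ lie in $\Omega\cap\kbar$, so this map factors through $H/\langle\tau\rangle$. Hence the Sylow subgroup is procyclic, say with generator $\rho$. By hypothesis $\alpha$ vanishes over $\kbar^\rho$, whose degree over $L$ is prime to $p$. So $\alpha$ vanishes on $C_L$, and hence over $K^h\supset LF$.
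\end{proof}

\section{Forms over local fields}

A form of a covering over $k_v$ need not come from a point of $C(k_v)$. In this section we enlarge the covering so as to remove the unwanted forms.

\begin{Lemma}\label{lem:constant}
Let $n=p^r$. Suppose $\tilde a\in\HH^2(E_M,\mu_n)$ inflates to a class $\alpha\in\Br(C)$ which over $k_v$ is the image of some $\beta\in\Br(k_v)[n]$. Then there is a stable covering $M'$ with $M\subset M'\subset M(p)$ such that $s^*\tilde a=\beta_L$ for every finite extension $L/k_v$ and every lift $s:\Gal_L\to E_{M'}$.
\end{Lemma}

\begin{proof}
By (F2) the class $\alpha-\beta$ vanishes over $k_v^hF$. By (F3) the class $\tilde a-\beta$ vanishes on $\Gal(M(p)/k_v^hF)$, and hence on $\Gal(M'/k_v^hF)$ for some $M'$. Every lift $s$ takes values in this subgroup of $E_{M'}$.
\end{proof}

The next proposition is a finite form of Pop's theorem \cite{Pop} on birational pro-$p$ sections. We include a short proof, which follows his use of (F1).

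\begin{Proposition}\label{prop:local}
Let $M$ be a stable covering and $v$ a prime of $k$. Let $p$ be the residue characteristic of $v$, or $2$ if $v$ is archimedean. There is a stable covering $M'$ with $M\subset M'\subset M(p)$ such that every $k_v$-form of $M$ which is dominated by a $k_v$-form of $M'$ has a $k_v$-point.
\end{Proposition}

\begin{proof}
Each stable covering has only finitely many lifts over $k_v$. By compactness it suffices to consider a lift $s:D_v\to\Gal(M(p)/F)$ and to show that the resulting form $Y$ of $M$ over $k_v^h$ has a $k_v$-point. Let $K$ be the fixed field of $s(D_v)$. It is a regular extension of $k_v^h$ containing the function field of $Y$, and $\Gal(M(p)/K)\simeq D_v$. By (F3),
\begin{equation}\label{eq:K}
K^\times=(k_v^h)^\times K^{\times p}\qquad\text{and}\qquad\Br(k_v^h)[p]\hookrightarrow\Br(K)\,.
\end{equation}
By (F1) and (F2), every nice curve $Y'$ over $k_v^h$ whose function field lies in $K$ has index prime to $p$ over $k_v$. This completes the proof when $v$ is archimedean.

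Suppose $v$ is finite. Let $R$ be the valuation ring of $k_v^h$ and $\pi$ a uniformizer. Each $Y'_{k_v}$ has a closed point of degree prime to $p$. Composing the valuation at this point with that of its residue field gives a valuation extending $v$ for which $\pi/f^p$ is a unit for no function $f$ on $Y'$. The valuation rings of $K$ lying over $R$ form a compact subset of $\{0,1\}^K$, and for each $f\in K^\times$ the condition that $\pi/f^p$ is not a unit is closed. So there is a valuation $w$ on $K$ extending $v$, with ring $\calO$, such that $w(\pi)\notin p\,w(K^\times)$.

Write a unit of $\calO$ as $eb^p$ with $e\in k_v^h$, using \eqref{eq:K}. Then $p$ divides $v(e)$. Since the residue field of $R$ is perfect, we may therefore take $e\in1+\pi R$ and $b\in\calO^\times$.

Suppose $0<w(x)<w(\pi)$. Writing $1+x=eb^p$ gives $x\equiv(b-1)^p\bmod\pi$, so $w(x)\in p\,w(K^\times)$. The same applies to $\pi/x$, which contradicts the choice of $w$. Hence $\pi\calO$ is the maximal ideal of $\calO$. Next let $x\in\calO$ and write $1+\pi x=eb^p$. Then $b\equiv1\bmod\pi$, so $b^p\equiv1\bmod\pi^2$ and $x\equiv(e-1)/\pi\bmod\pi$. Hence $\calO$ and $R$ have the same residue field.

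It follows that $\calO/\pi^j=R/\pi^j$ for all $j$, and we obtain a homomorphism $\calO[1/\pi]\to k_v$ of $k_v^h$-algebras. As $\calO[1/\pi]$ is a valuation ring of $K$ and $Y$ is proper, the $K$-point of $Y$ specializes to a $k_v$-point.
\end{proof}

\section{The obstruction to Galois descent}

\subsection{Existence of forms}

\begin{Theorem}\label{thm:points}
For a nice curve $C$ over a number field $k$ the following are equivalent.
\begin{enumerate}
\item $C(\A_k)^{\Br_\omega}\ne\emptyset$.
\item No stable covering of $C$ is obstructed.
\item No solvable stable covering of $C$ is obstructed.
\item For every finite set $S$ of primes, every supersolvable stable covering has a $k$-form with $k_v$-points for all $v\in S$.
\end{enumerate}
In particular, if {\upshape(1)} fails, then some solvable stable covering has no $k$-form. Under Colliot-Th\'el\`ene's conjecture, {\upshape(1)} holds if and only if every stable covering has a $k$-form.
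\end{Theorem}

\begin{proof}
Suppose $(P_v)\in C(\A_k)^{\Br_\omega}$. By Theorem~\ref{thm:classes}(1), $(\xi_M(P_v))\in X_M(\A_k)^{\Br}$ for every $M$. This gives (2) and (3). Since $\Br(X_M)$ is finite modulo constants, we may move $P_v$ into $U_M(k_v)$ for $v\in S$ without leaving $X_M(\A_k)^{\Br}$. The orbits of $\SL_m(k_v)$ on $V_M(k_v)$ are open. So if $M$ is supersolvable, Theorem~\ref{thm:HW}(2) gives a lift over $k$ which is conjugate to $s_{P_v}$ at each $v\in S$. This gives (4).

Now suppose (1) fails. We show that (3) and (4) fail. If $C(k_v)=\emptyset$ for some $v$, then (4) fails for the trivial covering, and Proposition~\ref{prop:local} gives a solvable covering with no $k_v$-form. So assume $C(\A_k)\ne\emptyset$.

By compactness there are $\alpha_1,\dots,\alpha_t\in\Br_\omega(C)$, each of prime power order, such that no adelic point is orthogonal to all of them. By Theorem~\ref{thm:classes}(2) they are inflations of unramified classes $\tilde a_i$ for one supersolvable $M$. Choose a finite set $S$ such that the $a_i$ vanish on $X_M(k_v)$ for $v\notin S$. Then the $\alpha_i$ vanish on $C(k_v)$ for these $v$. Consider a family of lifts $s_v:D_v\to E_M$, for $v\in S$, such that
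\begin{equation}\label{eq:sum}
\sum_{v\in S}\inv_v s_v^*\tilde a_i=0\qquad(1\le i\le t)\,.
\end{equation}
The forms $Y_{s_v}$ cannot all have $k_v$-points. If they did, then being smooth they would have points above some $P_v\in U_M(k_v)$. We would have $s_v^*\tilde a_i=\alpha_i(P_v)$, and $(P_v)_{v\in S}$ would extend to an adelic point orthogonal to the $\alpha_i$.

Any lift over $k$ satisfies \eqref{eq:sum} by the reciprocity law, so (4) fails. Let $M'$ be the compositum of the coverings given by Proposition~\ref{prop:local} for $M$ and the primes in $S$. It is solvable. A point of $X_{M'}(\A_k)^{\Br}$ could be moved into $V_{M'}$ at these primes, and would then give a family satisfying \eqref{eq:sum} all of whose forms have points. So $M'$ is obstructed.
\end{proof}

\subsection{The index of a covering}

For the rest of this section $C$ has points everywhere locally. Then $[J^1]\in\Sha(J)$, and the order of $[J^1]$ is the index of $C$. We have $\Br(C)/\Br(k)=\HH^1(k,\Pic C_\kbar)$. The map $\HH^1(k,J)\to \HH^1(k,\Pic C_\kbar)$ is surjective, and the corresponding map over each completion is bijective. So a class in $\HH^1(k,J)$ is trivial at $v$ if and only if the associated Brauer class is constant over $k_v$.

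\begin{Theorem}\label{thm:index}
Let $\delta$ be the order of $[J^1]$ in the quotient of $\Sha(J)$ by its maximal divisible subgroup. Then $I(M)$ divides $\delta$ for every stable covering $M$. For every prime number $p$ there is a stable covering of $p$-power degree whose index is divisible by the $p$-part of $\delta$. Hence some nilpotent stable covering has index exactly $\delta$.
\end{Theorem}

\begin{proof}
Fix $(P_v)\in C(\A_k)$ and put $\lambda(\alpha)=\sum_v\inv_v\alpha(P_v)$. Let $B_0\subset\Br(C)$ be the group of classes that are constant over every completion. Modulo constants $B_0$ is the image of $\Sha(J)$, and on it $\lambda$ is, up to sign, the Cassels--Tate pairing with $[J^1]$ \cite[Theorem 6.2.3]{Skorobogatov}. The kernel of that pairing is the maximal divisible subgroup, so $\lambda|_{B_0}$ has order $\delta$.

Given $M$, let $B=\xi_M^*\Br(X_M)$. The group $B/(B\cap B_0)$ is finite, and $\delta\lambda$ is a character of it. By (F1), no nonzero element of this group vanishes on all local divisors of degree $0$. So every character has the form $\alpha\mapsto\sum_v\inv_v\alpha(z_v)$ for divisors $z_v$ of degree $0$ on $C_{k_v}$, almost all zero. Choosing the $z_v$ that represent $\delta\lambda$, we find that the $0$-cycles $\xi_{M*}(\delta P_v-z_v)$ have degree $\delta$ and are orthogonal to $\Br(X_M)$. By Theorem~\ref{thm:HW}(1), $I(M)$ divides $\delta$.

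Now choose $\alpha\in B_0$ of $p$-power order such that the order of $\lambda(\alpha)$ is the $p$-part of $\delta$. By Theorem~\ref{thm:classes}(2), $\alpha$ is the inflation of an unramified class $\tilde a$ for some $M$ of $p$-power degree. For almost all $v$, the class $\alpha(P_v)$ is zero, and so is $s^*\tilde a$ for every lift $s$ over every finite extension of $k_v$. Apply Lemma~\ref{lem:constant} at the remaining primes. We obtain a covering $M'$ of $p$-power degree such that $s^*\tilde a=\alpha(P_v)_L$ for all $v$, all finite $L/k_v$ and all lifts $s:\Gal_L\to E_{M'}$. If $M'$ has a lift $s$ over a finite extension $k'/k$, then the reciprocity law over $k'$ gives
\[
0=\sum_{v'}\inv_{v'}s^*\tilde a=[k':k]\,\lambda(\alpha)\,.
\]
This proves the second statement. For the last one, take the compositum of these coverings for the primes $p$ dividing $\delta$.
\end{proof}

\begin{Corollary}
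Suppose $\Sha(J)$ is finite. Then the index of $C$ is the largest index of a stable covering of $C$. If $C$ has genus $1$, then $C(k)\neq\emptyset$ if and only if every stable covering of prime power degree has a $k$-form.
\end{Corollary}

\begin{proof}
In this case $\delta$ is the order of $[J^1]$, and in genus $1$ we have $C=J^1$.
\end{proof}

\subsection{Selmer sets}

As in \cite{Creutz}, let $\Sel^n(J^1)$ be the set of everywhere locally soluble $n$-coverings of $J^1$. For $n=p^r$, let $\Sel^n_p(C)\subset\Sel^n(J^1)$ consist of those whose pullback to $C$ has points at all primes above $p$. Thus
\[
\Sel^n(C)\subset\Sel^n_p(C)\subset\Sel^n(J^1)\,.
\]

\begin{Theorem}\label{thm:selmer}
\hfill
\begin{enumerate}
\item If $\Sel^n_p(C)=\emptyset$ for some $n=p^r$, then some stable covering of $p$-power degree has no $k$-form.
\item Suppose that for each finite $v$ the Tamagawa number $c_v$ is a power of the residue characteristic. Then the conditions of Theorem~\ref{thm:points} hold if and only if $\Sel^n_p(C)\ne\emptyset$ for every prime power $n=p^r$.
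\end{enumerate}
\end{Theorem}

The proof uses a lemma. Let $B_p\subset\Br_\omega(C)$ be the group of classes of $p$-power order which are constant over $k_v$ for all $v\nmid p$.

\begin{Lemma}\label{lem:Bp}
We have $C(\A_k)^{B_p}\ne\emptyset$ if and only if $\Sel^n_p(C)\ne\emptyset$ for all powers $n$ of $p$.
\end{Lemma}

\begin{proof}
Identify $J$ with the Picard variety of $J^1$. A class $\eta\in\HH^1(k,J[n])$ then determines $b_\eta\in\Br(J^1)/\Br(k)$. By descent theory \cite[Theorem 6.1.2]{Skorobogatov}, an adelic point of $J^1$ lifts to some $n$-covering if and only if it is orthogonal to all the $b_\eta$. Translating its $v$-component by $x\in J(k_v)$ changes the value of $b_\eta$ by the local Tate pairing of $x$ with $\eta$.

Let $\Sigma_n$ be the group of $\eta$ with trivial image in $\HH^1(k_v,J)$ for all $v\nmid p$. By local duality, the image of the compact group $\prod_{v\nmid p}J(k_v)$ in the dual of $\HH^1(k,J[n])$ is the annihilator of $\Sigma_n$. So $(P_v)\in C(\A_k)$ is orthogonal to the $b_\eta$ with $\eta\in\Sigma_n$ if and only if there is a covering in $\Sel^n(J^1)$ to which $P_v$ lifts for every $v\mid p$. As $n$ runs through the powers of $p$, the restrictions of these $b_\eta$ to $C$ exhaust $B_p$ modulo constants. The lemma follows from the compactness of $C(\A_k)$.
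\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selmer}]
(1) By the lemma, the classes $\alpha_i$ in the proof of Theorem~\ref{thm:points} may be taken in $B_p$, and then $M$ may be taken of $p$-power degree. Enlarge $M$ using Proposition~\ref{prop:local} at the primes of $S$ above $p$ and Lemma~\ref{lem:constant} at the other primes of $S$. The resulting covering $M'$ has $p$-power degree. For every $v$ and every lift $s_v:D_v\to E_{M'}$ there is a point $P_v\in C(k_v)$ with $s_v^*\tilde a_i=\alpha_i(P_v)$ for all $i$. A lift over $k$ would therefore give an adelic point orthogonal to the $\alpha_i$.

(2) By Lemma~\ref{lem:neron}, $\Br_\omega(C)=\bigoplus_pB_p$. Orthogonality to $B_p$ involves only the components of an adelic point at the primes above $p$. So $C(\A_k)^{\Br_\omega}\ne\emptyset$ if and only if $C(\A_k)^{B_p}\neq\emptyset$ for every $p$, and Lemma~\ref{lem:Bp} applies.
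\end{proof}

\begin{Remark}
Suppose $k=\Q$, $\Sha(J)$ is finite and $D$ is a rational divisor of degree $1$. The sets $\Sel^{p^r}_p(C)$ are all nonempty exactly when, for some $P\in C(\Q_p)$, the class of $P-D$ lies in the $p$-adic closure of $J(\Q)$ up to torsion of order prime to $p$. This is the condition tested by Chabauty's method.
\end{Remark}

\section{Examples}

\subsection{Coverings that do not descend}

\begin{Theorem}\label{thm:hyper}
Fix $g\ge1$ and order the curves $z^2=f(x,y)$ of genus $g$ over $\Q$ by the height of $f$. A positive proportion of them have a stable covering of $2$-power degree which has a form over every completion of $\Q$, but over no number field of odd degree.
\end{Theorem}

\begin{proof}
By \cite{BGW}, a positive proportion of these curves are everywhere locally soluble and have $\Sel^2(J^1)=\emptyset$. For these, $[J^1]\notin2\Sha(J)$, so $\delta$ is even. Theorem~\ref{thm:index} gives a covering of $2$-power degree and even index, and the local points give its local forms.
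\end{proof}

The same argument applies to the plane quartic of \cite[Theorem 6.1]{Creutz}, for which $\Sel^2(J^1)=\emptyset$ under the generalized Riemann hypothesis.

\subsection{A pointless curve with no obstructed covering}

The construction below covers a curve with finitely many rational points, as in \cite{Poonen}. It also uses local points that differ from a rational divisor by torsion, as in \cite{CVV}.

\begin{Theorem}\label{thm:example}
Let $C$ be the nice curve over $\Q$ with affine model
\[
y^2=x^3+2x\,,\qquad(x^3y+x^2+2)(t^3-19)(t^2+t+1)=1\,.
\]
Then $C(\Q)=\emptyset$, but no stable covering of $C$ is obstructed. In particular, every stable covering has index $1$ and every supersolvable one has a $\Q$-form.
\end{Theorem}

\begin{proof}
Let $\calE$ be the projective Weierstrass model $y^2=x^3+2x$ over $\Z$, with zero section $O$. Put
\[
g=x^3y+x^2+2\,,\qquad f(t)=(t^3-19)(t^2+t+1)\,.
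\]
The morphism $g:\calE\to\PP^1_\Z$ has degree $9$ on every fiber, and $1/f:\PP^1_\Z\to\PP^1_\Z$ is finite and flat of degree $5$. Let $\calC$ be their fibered product. Since the degrees are coprime, all fibers of $\calC$ over $\Z$ are geometrically integral. The curve $C$ is the normalization of $\calC_\Q$.

A descent by $2$-isogeny gives $\calE(\Q)=\{O,(0,0)\}$. A rational point of $C$ would therefore have $f(t)=0$ or $f(t)=1/2$. But $f$ has no rational root, and the $2$-adic valuation of $f(t)$ is either nonnegative or divisible by $5$. So $C(\Q)=\emptyset$.

Let $H_1,H_2\in\Pic(\calC)$ be the pullbacks of $\calO(1)$ from the $t$-line and of $\calO(O)$ from $\calE$. They have degrees $9$ and $5$, so $D=2H_2-H_1$ has degree $1$. We choose local points as follows, taking for $P_\infty$ any real point.

For $\ell\ne3$ the polynomial $f$ has a root $t_\ell\in\Z_\ell$ which is simple modulo $\ell$. This is a root of $t^2+t+1$ if $\ell\equiv1\bmod3$, and of $t^3-19$ if $\ell\equiv2\bmod3$. The section $P_\ell=(O,t_\ell)$ lies in the smooth locus of $\calC_{\Z_\ell}$, and $9P_\ell\sim H_1$ on $C$.

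For $\ell=3$ let $e=(\sqrt{-2},0)\in\calE(\Z_3)$. The function $g=y(x^3+y/x)$ is a local parameter along $e$. So $P_3=(e,\infty)$ lies in the smooth locus of $\calC_{\Z_3}$, and $5P_3$ is the pullback of $e$. As $e$ has order $2$, we have $10P_3\sim2H_2$ on $C$.

The fibers of $\calC$ are irreducible. So a line bundle of degree $0$ on $\calC_{\Z_\ell}$ has degree $0$ on every component of the special fiber of a regular model dominating $\calC_{\Z_\ell}$. Its class therefore lies in $\calJ^0(\Z_\ell)$ \cite[\S9.5]{BLR}.

Let $\alpha\in\Br_\omega(C)$ have $p$-power order. By Lemma~\ref{lem:neron}, $\alpha$ vanishes on all such line bundles when $\ell\ne p$. It is also constant over $\R$. The reciprocity law applied to $\alpha(D)$ now gives
\[
\sum_v\inv_v\alpha(P_v)=\sum_v\inv_v\alpha(P_v-D)=\inv_p\alpha(P_p-D)\,.
\]
Let $m=9$ if $p\ne3$ and $m=10$ if $p=3$. Then $m(P_p-D)\sim D'$ for some $D'\in\Pic(\calC)$ of degree $0$. The class $\alpha(D')\in\Br(\Q)$ vanishes at all primes other than $p$, and hence also at $p$. Since $m$ is prime to $p$, it follows that $\inv_p\alpha(P_p-D)=0$. Thus $(P_v)\in C(\A_\Q)^{\Br_\omega}$, and the result follows from Theorems~\ref{thm:points} and~\ref{thm:HW}.
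\end{proof}

\end{document}
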